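\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}

\title{A gap theorem from Witten genera of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let a two-dimensional torus act on a $2m$-manifold $M$ whose even cohomology resembles that of $\C P^m$.
We assemble the Witten genera of the generalized complete intersections in $M$ into one holomorphic Jacobi form.
From this form we deduce that either $p_1(M)\leq \frac56(m+1)x^2$, or $M$ has the Pontrjagin classes of $\C P^m$ or of the quadric.
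This gives new cases of Petrie's conjecture.
It also shows that a complete intersection of fixed non-homogeneous multidegree admits such an action in at most finitely many odd dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The Witten genus assigns a modular form to a string manifold, and it often vanishes in the presence of symmetry.
Wiemeler \cite{W24} showed that it can suffice to have the symmetry on an ambient manifold.
Suppose that a $\text{Spin}^c$-manifold $M$ carries an action of a simply connected compact Lie group with a fixed point, or that $b_1(M)=0$ and a torus of dimension larger than $b_2(M)$ acts.
Then the Witten genus vanishes for every generalized complete intersection in $M$ whose extended normal bundle has the same $w_2$ and $p_1$ as $M$.

Vanishing theorems of this kind also restrict $M$ itself.
They are a main tool in the study of two conjectures.
Petrie \cite{P} conjectured that a homotopy $\C P^m$ with a non-trivial smooth circle action has total Pontrjagin class $(1+x^2)^{m+1}$, where $x$ generates $H^2$.
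Dessai and Wiemeler \cite{DW} suggested that, in higher dimensions, projective spaces and quadrics are the only complete intersections with a non-trivial smooth circle action.

The following published results are closest to ours.
We write $p_1(M)=bx^2$.
\begin{enumerate}
\item Petrie's conjecture holds for tori whose dimension is at least about $m/4$ (Dessai and Wilking \cite{DWk}).
\item For a cohomology $\C P^m$ with a cohomologically trivial almost effective $Pin(2)$-action with a fixed point one has $-m<b\leq m+1$. If $b=m+1$, then all Pontrjagin classes are standard (Dessai \cite{D99,D02}).
\item For two-dimensional tori Petrie's conjecture holds if $m<12$. In each odd dimension only finitely many complete intersections admit an effective action of such a torus (Dessai and Wiemeler \cite{DW}).
\end{enumerate}

Let $M$ be a closed connected oriented manifold of dimension $2m\geq4$.
We say that $M$ is of \emph{projective type} if there is an $x\in H^2(M;\Z)$ such that $\Z[x]\to H^*(M;\Z)$ is bijective in degrees $\leq4$ and $H^{\mathrm{even}}(M;\Q)=\Q[x]/(x^{m+1})$.
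Examples are the cohomology complex projective spaces and the complete intersections of odd complex dimension at least five.
All actions in this paper are smooth.

Our main result replaces the equality $b=m+1$ in (2) by an inequality which leaves room linear in $m$.

\begin{theorem}\label{thm:gap}
Let $M$ be of projective type with $p_1(M)=bx^2$. Assume that
\begin{enumerate}
\item $SU(2)$ acts almost effectively on $M$, and the action has a fixed point or $m$ is even, or
\item a torus of dimension at least two acts almost effectively on $M$.
\end{enumerate}
If $b>\frac56(m+1)$, then modulo torsion
\begin{equation}\label{eq:main}
p(M)=(1+x^2)^{m+1}\qquad\text{or}\qquad p(M)=\frac{(1+x^2)^{m+2}}{1+4x^2}.
\end{equation}
\end{theorem}

The two alternatives are realized by $\C P^m$ and by the odd-dimensional quadrics.
For tori the assumption on $b$ can be replaced by an inequality for the weights of a single circle at a single fixed point (see Theorem~\ref{thm:general}).
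Without any such assumption we have the following bounds.

\begin{theorem}\label{thm:bounds}
Let a torus of dimension $k\geq2$ act almost effectively on a manifold $M$ of projective type. Then $-\frac{m+1}{k}<b\leq m+1$.
\end{theorem}

The finiteness result in (3) bounds the degrees of a complete intersection in terms of its dimension.
We get a bound in the opposite direction.

\begin{cor}\label{cor:ci}
Let $M$ be a complete intersection of multidegree $(d_1,\dots,d_s)$ and odd complex dimension $m\geq5$.
Assume that a two-dimensional torus acts almost effectively on $M$.
Then $M$ is a projective space or a quadric, or
\[\tfrac23\sum_i(d_i^2-1)<m+1\leq6\sum_i(d_i^2-1).\]
\end{cor}

For example, no cubic of odd dimension $m\geq49$ admits such an action.

\begin{cor}\label{cor:petrie}
Let a two-dimensional torus $T$ act almost effectively on a closed manifold $M$ with the integral cohomology ring of $\C P^m$, $m\geq 2$.
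Then $p(M)=(1+x^2)^{m+1}$ in each of the following cases:
\begin{enumerate}
\item $b>\frac56(m+1)$.
\item $m\leq15$.
\item There are a prime $p$, a circle $S\subset T$ and one component of $M^S$ near which all finite isotropy groups of $S$ are $p$-groups.
\end{enumerate}
\end{cor}

These results do not settle either conjecture.
We obtain no new conclusion of this kind for circle actions, and for two-dimensional tori the range $-\frac12(m+1)<b\leq\frac56(m+1)$ remains open in general.

The proofs have three steps.
First we compare $TM$ with the tangent bundle of a linear action by means of the Witten class.
This gives a section of a line bundle over a divisor in a power of an elliptic curve.
The step uses Liu's proof \cite{L} of the rigidity theorem of Bott and Taubes \cite{BT}, as adapted by Dessai \cite{D99}.
The section is an elliptic version of polynomials introduced by Petrie \cite{P}, and viewing such classes as sections comes from equivariant elliptic cohomology (see \cite{AB}).

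Second, the assumptions on the group allow us to extend the section to the whole abelian variety by Mumford's index theorem.
The extension is a holomorphic Jacobi form $\Theta$.
For our manifolds the vanishing theorem of \cite{W24} becomes the residue theorem for $\Theta$ (see Remark~\ref{rem:residue}).

Third, the Witten class satisfies a multiplicative Hecke relation (compare \cite{AHR}).
When $b$ is large, $\Theta$ inherits this relation, which forces it to be a theta quotient in the sense of \cite{GSZ}.
Its factors can then be determined.
As far as I know, the second and third steps are new.

Sections~\ref{sec:proj} and~\ref{sec:theta} contain preliminaries on torus actions, theta functions and Dirac operators.
The two theorems are proved in Section~\ref{sec:proofs} and the corollaries in Section~\ref{sec:cons}.

\section{Manifolds of projective type}\label{sec:proj}

In this section we describe the fixed point data.

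Let $M$ be of projective type and let $T$ be a torus of dimension $k\geq1$ which acts almost effectively on $M$.
We identify the characters of $T$ with integral linear forms in $z\in\C^k$.
Since $b_1(M)=0$, the action lifts to the line bundle $L$ with $c_1(L)=x$ \cite{HY}.
Let $\bar x$ be its equivariant first Chern class.

Let $F_1,F_2,\dots$ be the components of $M^T$ and write
\[\dim F_j=2n_j-2,\qquad \bar x|_{F_j}=x_j+a_j(z).\]
By \cite[Proposition 4.3]{DW}, applied to a generic circle, we have
\[H^{\mathrm{even}}(F_j;\Q)=\Q[x_j]/(x_j^{n_j}),\qquad \sum_j n_j=m+1,\]
and the $a_j$ are pairwise distinct.
In particular, there are at least two components.

We give the normal bundle $N_j$ of $F_j$ an invariant complex structure and orient $F_j$ accordingly.
The equivariant Chern roots of $N_j$ are written as $w(z)+\xi$, where $w$ is the weight.
Put
\[h=\langle x^m,[M]\rangle,\qquad h_j=\langle x_j^{n_j-1},[F_j]\rangle.\]
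These are non-zero integers.
On $\C^{k+1}$ we use the coordinates $y=(X,z)$ and the linear forms $y_j=X-a_j(z)$.

\begin{lemma}\label{lem:euler}
\begin{enumerate}
\item The equivariant Euler class of $N_j$ is
\[e(N_j)=\frac{h_j}{h}\prod_{l\neq j}(x_j+a_j-a_l)^{n_l}.\]
\item If $\alpha\in H^{2s}_T(M;\C)$ vanishes on $M^T$, then its image in $H^{2s}(M;\C)$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Ad (1).} For $g\in\C(z)[X]$ consider
\[\int_{F_j}\frac{g(x_j+a_j)}{e(N_j)}\qquad\text{and}\qquad h\Res_{X=a_j}\frac{g(X)\,dX}{\prod_ly_l^{n_l}}.\]
Both expressions depend only on $g$ modulo $y_j^{n_j}$.
By the localization formula and the residue theorem, their sums over $j$ take the same values $0,\dots,0,h$ on $1,X,\dots,X^m$.
So the sums agree for all $g$.
By the Chinese remainder theorem the expressions agree for each $j$.
Taking $g=y_j^i$ for $0\leq i<n_j$ gives the claim.

\emph{Ad (2).} We may assume $s\leq m$. Then $\int_M\alpha\bar x^{m-s}=0$ by the localization formula.
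\end{proof}

We call a quadratic form $Q$ on $\C^{k+1}$ \emph{integral} if $Q(y)=Q(y,y)$ for a symmetric bilinear form with integer values on $\Z^{k+1}$.

By the Serre spectral sequence, $H^*_T(M;\Z)$ agrees with $\Z[\bar x,z]$ in degrees $\leq4$.
Hence $p_1^T(M)=P(\bar x,z)$ for a unique quadratic form $P$, and $P(1,0)=b$.
Moreover, $w_2^T(M)$ is the reduction of an integral class.
Since $p_1\equiv w_2^2\bmod2$, the form $P$ is integral and $w_2(M)\equiv bx\bmod2$.
Restriction to a point of $F_j$ gives
\begin{equation}\label{eq:P}
P(a_j(z),z)=\sum_ww(z)^2,
\end{equation}
where the weights of $N_j$ are counted with multiplicity.

The linear model for the stable tangent bundle is $U=\bigoplus_j(L\otimes\C_{-a_j})^{\oplus n_j}$.
We put
\[A=\sum_jn_jy_j^2,\qquad \Gamma=A-P.\]
Then $p_1^T(U-TM)=\Gamma(\bar x,z)$.

The weights of $N_j$ span the space of linear forms in $z$.
By Lemma~\ref{lem:euler} each of them is proportional to some $a_j-a_l$.
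So the $y_j$ span the dual of $\R^{k+1}$, and $A$ is positive definite.

\begin{lemma}\label{lem:positive}
The form $P$ has at least two positive eigenvalues if $k\geq2$.
The same holds if $b>0$ and $T$ is a maximal torus of $SU(2)$ acting as in Theorem~\ref{thm:gap}(1).
\end{lemma}
\begin{proof}
By \eqref{eq:P}, $P$ is positive definite on each hyperplane $y_j=0$.
This proves the first claim.

In the second case the Weyl group permutes the $F_j$ and preserves their dimensions.
It preserves some $F_j$, because there is an $SU(2)$-fixed point or $\sum n_j$ is odd.
Choose the lift to $L$ such that this $a_j$ is zero.
Then the Weyl group acts by $(\bar x,z)\mapsto(\bar x,-z)$.
Hence $P=bX^2+cz^2$, and $c>0$ by \eqref{eq:P}.
\end{proof}

\section{Theta functions and $\text{Spin}^c$-Dirac operators}\label{sec:theta}

Here we recall the analytic facts which we need.

Let $\tau$ lie in the upper half plane $\HH$.
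Put $q=e^{2\pi i\tau}$, $\Lambda_\tau=2\pi i(\Z+\Z\tau)$, $E_\tau=\C/\Lambda_\tau$ and
\[\theta(v,\tau)=(e^{v/2}-e^{-v/2})\prod_{n\geq1}\frac{(1-q^ne^v)(1-q^ne^{-v})}{(1-q^n)^2},\qquad\sigma(v,\tau)=\frac{\theta(v,\tau)}{v}.\]
The zeros of $\theta$ are simple and form the lattice $\Lambda_\tau$.
Expanding the product gives
\begin{equation}\label{eq:eis}
\log\sigma(v,\tau)=-\sum_{s=2,4,\dots}\frac{2}{s!}G_s(\tau)v^s,\qquad G_s=-\frac{B_s}{2s}+\sum_{n\geq1}\sum_{t|n}t^{s-1}q^n.
\end{equation}
Separating even and odd $n$ in the product gives
\begin{equation}\label{eq:hecke}
\sigma\big(v,\tfrac\tau2\big)\,\sigma\big(v,\tfrac{\tau+1}2\big)\,\sigma(2v,2\tau)=\sigma(v,\tau)^2\,\sigma(2v,\tau).
\end{equation}

Let $Q$ be an integral quadratic form.
We say that a function $\Phi(y,\tau)$ has \emph{index} $Q$ if
\begin{equation}\label{eq:ell}
\Phi(y+2\pi i(\lambda\tau+\mu),\tau)=(-1)^{Q(\lambda)+Q(\mu)}e^{-\pi iQ(\lambda)\tau-Q(\lambda,y)}\Phi(y,\tau)
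\end{equation}
for all $\lambda,\mu\in\Z^{k+1}$.
We say that it is \emph{modular} if, for all $g\in SL_2(\Z)$ with bottom row $(c,d)$,
\begin{equation}\label{eq:mod}
\Phi\Big(\frac{y}{c\tau+d},g\tau\Big)=\exp\Big(\frac{c\,Q(y)}{4\pi i(c\tau+d)}\Big)\Phi(y,\tau).
\end{equation}
For $r\in\Z^{k+1}$ and $Q=(r\cdot y)^2$, the function $\theta(r\cdot y,\tau)$ satisfies \eqref{eq:ell} and $\sigma(r\cdot y,\tau)$ satisfies \eqref{eq:mod}.
Every integral form is an integral combination of such squares.
So the two laws are compatible and define an action of the Jacobi group $SL_2(\Z)\ltimes(\Z^{k+1})^2$.

For fixed $\tau$ the holomorphic functions of index $Q$ are the sections of a line bundle $\LL(Q)$ over $E_\tau^{k+1}$.
The Hermitian form of $\LL(Q)$ is a positive multiple of $Q$.
Therefore Mumford's theorem reads as follows.

\begin{theorem}[{\cite[Theorem 3.4.5]{BL}}]\label{thm:mumford}
If $Q$ has more than $i$ negative eigenvalues, then $H^i(E_\tau^{k+1};\LL(Q))=0$.
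\end{theorem}

For a real vector bundle $V$ with equivariant roots $\pm v_i$ we write $\sigma(V)=\prod_i\sigma(v_i,\tau)$.
So $\sigma(TM)^{-1}$ is the Witten class of $M$.
For $n\in\Z$ put
\[\omega_j=\frac{1}{\sigma(TF_j)\prod\theta(w(z)+\xi,\tau)},\qquad I_n(z,\tau)=\sum_j\int_{F_j}e^{(n+b/2)\bar x}\,\omega_j.\]
The next lemma is due to Liu \cite{L} and Dessai \cite{D99}.
We include the short proof.

\begin{lemma}\label{lem:real}
$I_n$ is holomorphic near $i\R^k\times\HH$.
\end{lemma}
\begin{proof}
There is a $\text{Spin}^c$-structure on $M$ with determinant line bundle $L^b$, and a finite cover of $T$ acts on it.
By the fixed point formula \cite{AS}, the coefficients of the $q$-expansion of $I_n$ are equivariant indices of twisted Dirac operators.
Hence they are entire functions of $z$.

Fix $\rho<1$ and let $V$ be the set where $\rho<|e^{w(z)}|<\rho^{-1}$ for all weights $w$ at all components.
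Let $\Delta=\prod_w(e^{w/2}-e^{-w/2})^m$.
Then $\Delta I_n$ is holomorphic on $V\times\{|q|<\rho\}$.
All its Taylor coefficients with respect to $q$ are divisible by $\Delta$.
So the function itself is divisible by $\Delta$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We first construct the Jacobi form.
Define
\[\Theta_j(x_j,z,\tau)=\frac{\sigma(U)}{\sigma(TM)}\Big|_{F_j}.\]
This is a polynomial in $x_j$ modulo $x_j^{n_j}$ with meromorphic coefficients, and $\Theta_j(0,0,\tau)=1$.
By Lemma~\ref{lem:euler},
\begin{equation}\label{eq:thetaj}
\Theta_j=\frac{h_j}{h}\,\sigma(x_j,\tau)^{n_j}\,\omega_j\prod_{l\neq j}\theta(x_j+a_j(z)-a_l(z),\tau)^{n_l}.
\end{equation}

Let $\Pi(y,\tau)=\prod_j\theta(y_j,\tau)^{n_j}$.
This function has index $A$.
Let $Y\subset\C^{k+1}\times\HH$ be its zero divisor, viewed as a non-reduced complex space.
Its components are the \emph{sheets} $y_j=2\pi i(\lambda\tau+\mu)$, $\lambda,\mu\in\Z$, with multiplicity $n_j$.
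Setting $x_j=y_j$, we view $\Theta_j$ as a meromorphic function on the sheet $y_j=0$.

We have $p_1^T(U-TM)|_{F_j}=\Gamma(x_j+a_j(z),z)$.
Applying \eqref{eq:mod} to each root shows that $\Theta_j$ satisfies \eqref{eq:mod} with $Q=\Gamma$.
Now apply \eqref{eq:ell} to each factor of \eqref{eq:thetaj} and polarize the same identity in $z$.
This shows that $\Theta_j$ satisfies \eqref{eq:ell} with $Q=\Gamma$ for all translations which preserve the sheet.
We use translations in $X$ to extend $\Theta_j$ to the other sheets.
The result is a modular meromorphic function $\Theta^0$ of index $\Gamma$ on $Y$.

\begin{lemma}\label{lem:glue}
$\Theta^0$ is holomorphic on $Y$.
\end{lemma}
\begin{proof}
We begin with the points at which $y\in i\R^{k+1}$.
Let
\[f=\sum_j\int_{F_j}\omega_j\,\frac{e^{b(\bar x-X)/2}}{1-e^{\bar x-X}}=\sum_{n\geq0}I_n\,e^{-(n+b/2)X},\]
where the expansion holds for large $\operatorname{Re}X$.
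The product of $f$ with $e^{bX/2}\prod_j(1-e^{-y_j})^{n_j}$ is a polynomial in $e^{-X}$.
Its coefficients are finite combinations of the $I_n$ with entire coefficients.
So $\Pi f$ is holomorphic near $i\R^{k+1}\times\HH$ by Lemma~\ref{lem:real}.

For generic $z$, the principal part of $f$ along $y_j=0$ is $\int_{F_j}\omega_j/(y_j-x_j)$.
For a polynomial $g$ of degree less than $n_j$ we have
\[\int_{F_j}\frac{g(x_j)}{y_j-x_j}=h_j\,\frac{g(y_j)}{y_j^{n_j}}.\]
Hence, by \eqref{eq:thetaj}, $\Pi f/h$ restricts to $\Theta_j$ on the sheet $y_j=0$.
The translation $X\mapsto X+2\pi i$ multiplies $\Pi f$ by $(-1)^{m+1-b}$, in agreement with \eqref{eq:ell}.
So $\Pi f/h$ restricts to $\Theta^0$ on all sheets $y_j=2\pi i\mu$.
No other sheet meets $i\R^{k+1}\times\HH$.
Therefore $\Theta^0$ is holomorphic at these points.

Now let $Z\subset Y$ be the set where $\Theta^0$ is not holomorphic.
It is invariant under the Jacobi group.
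As a hypersurface, $Y$ is Cohen--Macaulay, so $Z$ is empty or of pure codimension one in $Y$.
At a point of $Z$ two sheets meet or some $\theta(w(z),\tau)$ vanishes.
Thus, up to a translation in $X$, each component of $Z$ has the form
\[\{y_j=0,\ v(z)=2\pi i(\alpha\tau+\beta)\},\]
where $v$ is a primitive character and $\alpha,\beta\in\Q$.

Choose $z^*\in\Z^k$ with $v(z^*)=1$.
The component contains the points $y=2\pi i(\alpha\tau+\beta)(a_j(z^*),z^*)$.
Choose $g\in SL_2(\Z)$ whose bottom row $(c,d)$ satisfies $(\alpha,\beta)\in\Q(c,d)$.
Then $y/(c\tau+d)\in i\R^{k+1}$.
This contradicts the first part of the proof, so $Z$ is empty.
\end{proof}

\begin{theorem}\label{thm:jacobi}
Assume that $P$ has at least two positive eigenvalues.
Then there is a unique holomorphic function $\Theta$ of index $\Gamma$ on $\C^{k+1}\times\HH$ such that
\[\Theta(x_j+a_j(z),z,\tau)=\Theta_j(x_j,z,\tau)\quad\text{for all }j.\]
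It is modular and $\Theta(0,\tau)=1$.
In particular, $\Gamma$ is positive semidefinite.
\end{theorem}
\begin{proof}
On the family of abelian varieties $E_\tau^{k+1}$ over $\HH$ there is an exact sequence
\[0\to\LL(-P)\xrightarrow{\ \Pi\ }\LL(\Gamma)\to\LL(\Gamma)|_Y\to0.\]
By Theorem~\ref{thm:mumford}, $H^0$ and $H^1$ of $\LL(-P)$ vanish on each fiber.
So its zeroth and first direct images on $\HH$ vanish.
Hence the section $\Theta^0$ from Lemma~\ref{lem:glue} has a unique extension $\Theta$.
Uniqueness implies that $\Theta$ is modular.
The last claim follows from Theorem~\ref{thm:mumford}, because $\Theta\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
By Lemma~\ref{lem:positive} and Theorem~\ref{thm:jacobi} we have $P\leq A$.
Evaluation at $(1,0)$ gives $b\leq m+1$.

Let $p_0\leq\dots\leq p_k\leq1$ be the eigenvalues of $P$ with respect to $A$.
By \eqref{eq:P} we have $p_1>0$.
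If $p_0\geq0$, then $b\geq0$ and we are done.

Otherwise $P$ is a Lorentzian form which is positive definite on each hyperplane $y_j=0$.
So the dual form $P^{-1}$ is negative on each $y_j$.
It follows that
\[0>\sum_jn_jP^{-1}(y_j)=\sum_{i=0}^k\frac1{p_i}\geq\frac1{p_0}+k.\]
Hence $p_0>-1/k$ and $b\geq p_0(m+1)>-(m+1)/k$.
\end{proof}

Next we show that $\Theta$ factors.

\begin{lemma}\label{lem:product}
In the situation of Theorem~\ref{thm:jacobi} assume that $6P(y)>5A(y)$ for some $y\in\R^{k+1}$.
Then there is a finite sum $D(y)=\sum_{r\in\Z^{k+1}}\delta_re^{r\cdot y}$ with $\delta_r=\delta_{-r}\in\C$ and $D(0)=0$ such that, near $y=0$,
\begin{equation}\label{eq:product}
\log\Theta(y,\tau)=\frac12\sum_{r\neq0}\delta_r\log\sigma(r\cdot y,\tau).
\end{equation}
Moreover, for all $j$,
\begin{equation}\label{eq:ch}
\ch_T(TM\otimes\C)|_{F_j}=\ch_T(U\otimes_\R\C)|_{F_j}-2-D(x_j+a_j(z),z).
\end{equation}
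\end{lemma}
\begin{proof}
\emph{Step 1: The Hecke relation.} Consider
\[H=\Theta\big(y,\tfrac\tau2\big)\,\Theta\big(y,\tfrac{\tau+1}2\big)\,\Theta(2y,2\tau)-\Theta(y,\tau)^2\,\Theta(2y,\tau).\]
The translation by $2\pi i\lambda\tau$ multiplies each of the first three factors by $e^{-2\pi i\Gamma(\lambda)\tau-2\Gamma(\lambda,y)}$, with additional signs $1$, $(-1)^{\Gamma(\lambda)}$, $(-1)^{\Gamma(\lambda)}$.
The translation by $2\pi i\mu$ gives the signs $(-1)^{\Gamma(\mu)}$, $(-1)^{\Gamma(\mu)}$, $1$.
So the first product has index $6\Gamma$, and so does the second.

Applying \eqref{eq:hecke} to the roots of $U$ and $TM$ shows that $H$ vanishes on each sheet $y_j=0$, with its multiplicity.
By \eqref{eq:ell} it vanishes on $Y$.
So $H/\Pi$ is holomorphic of index $6\Gamma-A=5A-6P$.
This form has a negative eigenvalue.
Hence $H=0$ by Theorem~\ref{thm:mumford}.

\emph{Step 2: The Taylor coefficients are Eisenstein series.}
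Write $\log\Theta=\sum_{s\geq1}\ell_s(y,\tau)$ with $\ell_s$ homogeneous of degree $s$ in $y$.
By \eqref{eq:mod}, $\ell_s=0$ for odd $s$.
By \eqref{eq:eis}, the quadratic polynomial $\ell_2+G_2\Gamma$ is divisible by $\prod_jy_j^{n_j}$.
This product has degree $m+1\geq3$, so $\ell_2=-G_2\Gamma$.

Let $s\geq4$ be even and let $\varphi(\tau)=\sum_{n\in\Z}c_nq^n$ be a coefficient of $\ell_s$.
It is holomorphic on $\HH$ and transforms with weight $s$ under $SL_2(\Z)$.
Step 1 gives
\[\varphi\big(\tfrac\tau2\big)+\varphi\big(\tfrac{\tau+1}2\big)+2^s\varphi(2\tau)=(2+2^s)\varphi(\tau).\]
Comparing coefficients, we get for odd $n$ and $i\geq0$
\begin{equation}\label{eq:growth}
c_{2^in}=\big(1+2^{s-1}+\dots+2^{i(s-1)}\big)c_n.
\end{equation}
The series for $\varphi$ converges for $0<|q|<1$, so $c_n\to0$ as $n\to-\infty$.
Hence $c_n=0$ for all $n<0$, and $\varphi$ is a modular form.

Subtracting a multiple of $G_s$ from $\varphi$ leaves a cusp form which still satisfies \eqref{eq:growth}.
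Its coefficients are $O(n^{s/2})$ by Hecke's estimate.
Since $s-1>s/2$, this cusp form is zero.

Thus $\ell_s=-\frac2{s!}G_s(\tau)\pi_s(y)$ with polynomials $\pi_s$ for all even $s$.
Define the formal power series $D(y)=\sum_s\frac2{s!}\pi_s(y)$.
For $n\geq1$ the coefficient of $q^n$ in $\log\Theta$ is
\begin{equation}\label{eq:qn}
-\sum_{t|n}\frac1tD(ty).
\end{equation}

\emph{Step 3: $D$ is a Laurent polynomial.}
Expand $\Theta=\sum_n\psi_n(y)q^n$ with $\psi_n=\sum_rc(n,r)e^{r\cdot y}$.
Here $r$ runs through one coset of $\Z^{k+1}$ in $\frac12\Z^{k+1}$.
By Step 2, $\psi_n=0$ for $n<0$ and $\psi_0(0)=1$.

By \eqref{eq:ell} we have $c(n,r)=\pm c(n',r')$ with $n'=n+r\cdot\lambda+\Gamma(\lambda)/2$ and a suitable $r'$.
So $c(n,r)\neq0$ implies $n'\geq0$ for all $\lambda\in\Z^{k+1}$.
Therefore each $\psi_n$ is a finite sum.

It follows that the series \eqref{eq:qn} are rational functions of $\zeta=(e^X,e^{z_1},\dots,e^{z_k})\in(\C^*)^{k+1}$ which are regular where $\psi_0\neq0$.
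Taking $n=1$ and $n=p$, we see that $D(\zeta)$ and $D(\zeta^p)$ have this property for every prime $p$.

Suppose that $D$ is not regular at some point $\zeta_0$.
Then $\psi_0$ vanishes at all $p^{k+1}$ solutions of $\zeta^p=\zeta_0$.
These form a product of $k+1$ sets with $p$ elements each.
For large $p$ this is impossible, because $\psi_0\neq0$.
So $D$ is a Laurent polynomial.

By construction $D$ is even, $D(0)=0$ and $2\pi_s=\sum_r\delta_r(r\cdot y)^s$.
Now \eqref{eq:eis} gives \eqref{eq:product}.
Comparing the coefficients of $q$ in $\log\Theta$ and $\log\Theta_j$ gives \eqref{eq:ch}.
\end{proof}

The following theorem implies Theorem~\ref{thm:gap}.
To see this, use Lemma~\ref{lem:positive} and take $y=(1,0)$.

\begin{theorem}\label{thm:general}
Assume that $P$ has at least two positive eigenvalues and that $6P(y)>5A(y)$ for some $y\in\R^{k+1}$.
Then \eqref{eq:main} holds.

In particular, \eqref{eq:main} holds if $k\geq2$ and, for one component $F_j$ and one $z\in\R^k$, the weights of $N_j$ satisfy
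\[\sum_ww(z)^2>\frac56\sum_ln_l\big(a_j(z)-a_l(z)\big)^2.\]
\end{theorem}
\begin{proof}
The second claim follows from the first by \eqref{eq:P} and Lemma~\ref{lem:positive}.
To prove the first we determine the function $D$ of Lemma~\ref{lem:product}.

Let $r=(\kappa,c)\in\Z\times\Z^k$ be primitive and let $n\geq1$.
We take residues in the differential of \eqref{eq:product}.
This shows that the order of vanishing of $\Theta$ along the hyperplane $r\cdot y=2\pi i/n$ is $\sum_{n|t}\delta_{tr}$, where $t$ runs through positive integers.
So all $\delta_{tr}$ are integers.
For $n=1$ the hyperplane is a lattice translate of one through the origin, where $\Theta\neq0$.
Hence $\sum_{t\geq1}\delta_{tr}=0$.

Assume that not all $\delta_{tr}$ vanish, and let $n$ be maximal with $\delta_{nr}\neq0$.
Then $n\geq2$, $\delta_{nr}>0$, and $\Theta$ vanishes on $r\cdot y=2\pi i/n$.
Suppose that $v=n(\kappa a_j+c)$ is non-zero.
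Then $\Theta_j(0,z,\tau)$ vanishes on the hyperplane $v(z)=2\pi i$.
By \eqref{eq:thetaj} some $\theta(a_j(z)-a_l(z),\tau)$ with $l\neq j$ vanishes there too.
Therefore
\begin{equation}\label{eq:multiple}
a_j-a_l\text{ is a non-zero integral multiple of }n(\kappa a_j+c)\text{ for some }l.
\end{equation}

Fix a Euclidean norm on the space of characters.
Assume that $\kappa>0$ and put $o=-c/\kappa$.
Choose $j$ such that $R=|a_j-o|$ is maximal.
Then $R>0$, and \eqref{eq:multiple} gives
\[n\kappa R\leq|a_j-a_l|\leq2R.\]
So $n=2$, $\kappa=1$ and $a_l=2o-a_j$.
Hence $2R$ is the diameter of the set of all $a_i$, and $o$ is the center of the smallest ball containing this set.
In particular, there is at most one such $r$.
We conclude that
\[D=\nu\big(e^{2(X-o)}+e^{-2(X-o)}-e^{X-o}-e^{-(X-o)}\big)+D_0(z)\]
with an integer $\nu\geq0$ and $D_0(0)=0$.
By \eqref{eq:ch} and Lemma~\ref{lem:euler}(2) we get, modulo torsion,
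\[p(M)=(1+x^2)^{m+1+\nu}(1+4x^2)^{-\nu}.\]

It remains to exclude $\nu\geq2$.
Let $j$ and $l$ be as above.
After interchanging them we may assume that $n_j\geq n_l$.
Put $w=a_j-a_l$, so that $|w|=2R$.
Let $N$ be the subbundle of $TM\otimes\C|_{F_j}$ on which $T$ acts by $w$.
The coefficient of $e^{w(z)}$ in \eqref{eq:ch} is
\[\ch N=n_le^{x_j}-\nu e^{2x_j}-\delta_{(0,w)}.\]
If $\delta_{(0,w)}$ were negative, there would be a longer vector with non-zero coefficient on the ray through $(0,w)$.
By \eqref{eq:multiple} some $a_j-a_i$ would then be longer than $2R$, which is impossible.
So $N$ has rank at most $n_l-\nu$, and $n_l\geq\nu$.

The total Chern class of $N$ is $(1+x_j)^{n_l}(1+2x_j)^{-\nu}$.
Let $i=n_l-\nu+1$.
The substitution $u=t/(1-t)$ gives
\[\Res_{u=0}\frac{(1+u)^{n_l}\,du}{u^{i+1}(1+2u)^\nu}=\Res_{t=0}\frac{dt}{t^{i+1}(1+t)^\nu}=\binom{-\nu}{i}\neq0.\]
If $\nu\geq2$, then $i\leq n_j-1$, so $x_j^i\neq0$ and $c_i(N)\neq0$.
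But $i$ exceeds the rank of $N$.
Hence $\nu\leq1$.
\end{proof}

\section{Consequences}\label{sec:cons}

In this section we prove the two corollaries and relate $\Theta$ to the results of \cite{W24}.

\begin{proof}[Proof of Corollary~\ref{cor:ci}]
By the Lefschetz hyperplane theorem $M$ is of projective type, and $m+1-b=\sum_i(d_i^2-1)$ (see \cite[Proposition 2.1]{DW}).
So the first inequality follows from Theorem~\ref{thm:bounds}.
If the second one fails, then Theorem~\ref{thm:gap} shows that $\sum_i(d_i^2-1)$ is $0$ or $3$.
In the first case all $d_i$ are equal to one.
In the second case one of them is two and the others are one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:petrie}]
For a cohomology $\C P^m$ one has $b\equiv m+1\bmod24$ \cite[Section 5]{D02}.
The second alternative in \eqref{eq:main} has $b=m-2$, so it does not occur.
As $H^*(M;\Z)$ is torsion free, it suffices to prove \eqref{eq:main}.

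\emph{Ad (1).} This is Theorem~\ref{thm:gap}.

\emph{Ad (2).} By Theorem~\ref{thm:bounds} we have $0\leq m+1-b<\frac32(m+1)\leq24$.
So $b=m+1$ and (1) applies.

\emph{Ad (3).} Let $F$ be the given component of $M^S$ and let $z^*\in\Z^2$ generate $S$.
Since $M$ has no odd cohomology, the fixed point sets have no odd rational cohomology.
So $F$ has positive Euler characteristic and contains some $F_j$.

Let $w_1,\dots,w_s$ be the absolute values of the normal weights of $S$ at $F$.
They are powers of $p$.
Let $u_1,\dots,u_s$ be the non-zero numbers $|a_j(z^*)-a_l(z^*)|$, repeated $n_l$ times.
Comparing Euler characteristics shows that they are the corresponding differences for the action of $S$, with the correct multiplicities.

We apply Lemmas~\ref{lem:euler} and~\ref{lem:glue} to $S$.
Since $h=\pm1$, the first lemma shows that $\prod u_i$ divides $\prod w_i$.
So the $u_i$ are powers of $p$.
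The second lemma shows that $\prod\theta(u_iv,\tau)/\prod\theta(w_iv,\tau)$ is holomorphic in $v$.
Looking at $v=2\pi i/p^t$, we see that at least as many $u_i$ as $w_i$ are divisible by $p^t$, for every $t$.
Together with the divisibility this forces the $u_i$ and the $w_i$ to agree up to order.
Hence $\sum w_i^2=\sum u_i^2>0$, and Theorem~\ref{thm:general} applies with $z=z^*$.
\end{proof}

Because of the congruence modulo $24$, case (1) of Corollary~\ref{cor:petrie} goes beyond $b=m+1$ only for $m\geq144$.
Case (3) has no restriction on $m$ or $b$.

\begin{remark}\label{rem:residue}
Assume that $P$ has two positive eigenvalues.
Let $Z\subset M$ be a generalized complete intersection with extended normal bundle $\bigoplus_iL^{l_i}$.
By Lemma~\ref{lem:euler}(2) we have $\Theta(x,0,\tau)=\sigma(x,\tau)^{m+1}/\sigma(TM)$ in $H^*(M;\C)$.
So the Witten genus of $Z$ is
\[\Big\langle\frac{\prod_i\theta(l_ix,\tau)}{\sigma(TM)},[M]\Big\rangle=h\Res_{X=0}\frac{\Theta(X,0,\tau)\prod_i\theta(l_iX,\tau)}{\theta(X,\tau)^{m+1}}\,dX.\]
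If $\sum_il_i^2=b$, the function on the right has index zero.
It is then an elliptic function whose only possible pole on $E_\tau$ is the origin, and the residue vanishes.
This recovers \cite[Theorem 1.2]{W24} for these manifolds.
\end{remark}

\end{document}
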